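\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title[ ]{Fermi isospectrality for periodic Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a Jacobi operator on $\Z^d$ with positive hoppings, a real potential and periods $q_1,\dots,q_d$. Suppose that at one real energy $H$ has the same Fermi variety as a separable operator $H'$. We prove that, after a gauge transformation, $H$ is separable and its components are Floquet isospectral to those of $H'$, in each of three cases:
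\begin{enumerate}
\item $d\geq3$, the energy is arbitrary, and the periods satisfy a condition weaker than pairwise coprimality;
\item $d\geq3$, the periods are arbitrary, and the energy lies below, or above, the spectra of all restrictions of $H$ and $H'$ to coordinate lines;
\item $d=2$, the periods are arbitrary, and the energy lies below, or above, the spectra of $H$ and $H'$.
\end{enumerate}
This extends a theorem of W.~Liu for constant hoppings, pairwise coprime periods and $d\geq3$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix positive integers $q_1,\dots,q_d$ and put $\Gamma=q_1\Z\oplus\cdots\oplus q_d\Z$. Throughout, periodic means $\Gamma$-periodic, and no arithmetic condition is imposed on the $q_j$ unless it is stated. A \emph{periodic Jacobi operator} on $\ell^2(\Z^d)$ has the form
\[
(Hu)(n)=\sum_{j=1}^d\big(a_j(n)u(n+e_j)+a_j(n-e_j)u(n-e_j)\big)+V(n)u(n),
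\]
where the hoppings $a_j>0$ and the real potential $V$ are periodic. The choice $a_j\equiv1$ gives the Schr\"odinger operator $\Delta+V$.

For $z\in(\C^\star)^d$, let $H(z)$ be the action of $H$ on the functions with \emph{multiplier} $z$, meaning that $u(n+q_je_j)=z_ju(n)$ for all $n$ and $j$. The \emph{Fermi variety} at energy $\lambda$ is
\[
F_\lambda(H)=\{z\in(\C^\star)^d:\det(H(z)-\lambda)=0\}.
\]
Two operators are \emph{Fermi isospectral} at $\lambda_0$ if $F_{\lambda_0}(H)=F_{\lambda_0}(H')$ as sets. They are \emph{Floquet isospectral} if $H(z)$ and $H'(z)$ have the same characteristic polynomial for every $z$.

\begin{definition}
$H$ is \emph{axial} if each $a_j(n)$ depends only on $n_j$. Split the variables into $r\geq2$ blocks of sizes $d_1,\dots,d_r$. We call $H$ \emph{$(d_1,\dots,d_r)$ separable} if it is axial and $V=\bigoplus_iV_i$ is a sum of functions of the individual blocks. We then write $H=\bigoplus_{i=1}^rH_i$, where $H_i$ is a Jacobi operator on $\Z^{d_i}$ acting in the $i$th block.
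\end{definition}

Liu \cite{liu} proved the following for $d\geq3$ and pairwise coprime periods. If $\Delta+V$ and $\Delta+Y$ are Fermi isospectral and $Y=\bigoplus Y_i$, then $V=\bigoplus V_i$, and $V_i$ is Floquet isospectral to $Y_i$ up to a constant. This suggests two questions.
\begin{enumerate}
\item[Q1.] Does one Fermi variety still detect separability when the hoppings are unknown too?
\item[Q2.] Are there energies at which it does so for all periods, and also for $d=2$?
\end{enumerate}

One ambiguity is unavoidable. For a positive periodic function $g$, the \emph{gauge transform}
\[
H^g=\lambda_0+g(H-\lambda_0)g
\]
is Fermi isospectral to $H$ at $\lambda_0$. Up to this ambiguity, we answer both questions affirmatively. The hoppings can be handled with no restriction on the periods or the energy.

\begin{theorem}\label{thmhop}
Let $d\geq3$ and $\lambda_0\in\C$. If $H$ is Fermi isospectral at $\lambda_0$ to an axial operator, then $gHg$ is axial for some positive periodic $g$.
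\end{theorem}

Restricting $H$ to a line $n+\Z e_j$ gives a Jacobi operator on $\ell^2(\Z)$, which we call a \emph{line operator}. Let $\Lambda(H)$ be the union of the spectra of the line operators of $H$. Our main result is the following.

\begin{theorem}\label{thmmain}
Let $H$ and $H'$ be Fermi isospectral at $\lambda_0\in\R$, and let $H'=\bigoplus_{i=1}^rH_i'$ be $(d_1,\dots,d_r)$ separable. Assume one of the following:
\begin{enumerate}
\item[(A)] $d\geq3$, $\gcd(q_1,\dots,q_d)=1$, and at least two periods are odd;
\item[(B)] $d\geq3$, and $\lambda_0$ is outside the convex hull of $\Lambda(H)\cup\Lambda(H')$;
\item[(C)] $d=2$, and $\lambda_0$ is not an interior point of the convex hull of $\sigma(H)\cup\sigma(H')$.
\end{enumerate}
Then there is a positive periodic $g$ such that $H^g=\bigoplus_{i=1}^rH_i$ is $(d_1,\dots,d_r)$ separable and $H_i$ is Floquet isospectral to $H_i'$ for each $i$.
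\end{theorem}

The conclusion clearly implies $F_{\lambda_0}(H)=F_{\lambda_0}(H')$. So, in these three cases, the theorem characterizes the operators that are Fermi isospectral to $H'$. For Schr\"odinger operators almost no gauge freedom is left. Write $|n|=n_1+\cdots+n_d$ and $\chi(n)=(-1)^{|n|}$.

\begin{corollary}\label{coro1}
Let $H=\Delta+V$ and $H'=\Delta+\bigoplus Y_i$ satisfy the assumptions of Theorem \ref{thmmain}. If some period is odd, then $V=\bigoplus V_i$ with $\Delta+V_i$ Floquet isospectral to $\Delta+Y_i$. If all periods are even, the same holds for $\lambda_0+t^{\chi}(V-\lambda_0)$ with some $t>0$. In case {\rm(A)}, any $\lambda_0\in\C$ is allowed.
\end{corollary}

We also obtain an Ambarzumian-type statement.

\begin{corollary}\label{coro2}
If $H'=\Delta$ in Theorem \ref{thmmain}, then $H$ is a gauge transform of $\Delta$.
\end{corollary}

\begin{remark}
Pairwise coprime periods satisfy (A) when $d\geq3$, so Corollary \ref{coro1} contains Liu's theorem. The point of case (A) is that the hoppings are unknown. Cases (B) and (C) go beyond \cite{liu} even for Schr\"odinger operators. If $|V|,|Y|\leq M$, then (B) holds for $|\lambda_0|>2+M$ and (C) holds for $|\lambda_0|\geq4+M$. Since $\sigma(\Delta)=[-2d,2d]$, case (B) includes energies well inside the spectrum.
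\end{remark}

\begin{remark}
The statement for all periods and all energies is false. Let $d\geq2$, $\Gamma=3\Z^d$ and $V(n)=f(|n|)$ with $f$ of period three. On functions $x^n\phi(|n|)$, with $\phi$ of period three, $\Delta+V$ has determinant
\[
\alpha^3+\beta^3-\alpha\beta\big(f(0)+f(1)+f(2)\big)+f(0)f(1)f(2),
\]
where $\alpha=\sum x_j$ and $\beta=\sum x_j^{-1}$. Hence for $\mu\neq0$ the non-separable potential given by $f=(4\mu,-\mu/2,-\mu/2)$ is Fermi isospectral at $0$ to the constant $\mu$. Taking $\mu$ large shows that it is not enough to impose (B) or (C) on $H'$ alone. We do not determine the largest admissible set of energies. Nor do we treat complex potentials or non-axial components $H_i'$.
\end{remark}

\begin{remark}
The closest other results are these.
\begin{enumerate}
\item[(a)] For Schr\"odinger operators, Floquet isospectrality, which uses all energies, preserves separability of real potentials (Kappeler \cite{kap}, Liu \cite{liufl}).
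\item[(b)] For $d=2$, Liu \cite{liu2d} compared the components of two Fermi isospectral potentials that are both assumed separable. Brysiewicz, Faust and Liu \cite{bfl} found a nonzero real potential with periods $(3,5)$ that is Fermi isospectral to zero at $\lambda_0=0$. So in (C) a restriction on the energy is needed even for coprime periods.
\item[(c)] Chu, Lyu and Yang \cite{cly} extended \cite{liu} to weaker notions of separability and isospectrality for Schr\"odinger operators with $d\geq3$.
\item[(d)] The continuous problem in dimension three was studied by B\"attig, Kn\"orrer and Trubowitz \cite{bkt}.
\end{enumerate}
\end{remark}

Let us indicate the ideas of the proof. Following \cite{bkt,liu}, we read off Fourier coefficients from the behavior of the Fermi variety at infinity. The hoppings are found from the equality case of the arithmetic--geometric mean inequality, applied to closed walks. Our argument at infinity does not reach certain resonant frequencies, nor the case $d=2$. For these we use the theorem of Kenyon, Okounkov and Sheffield \cite{kos} that dimer spectral curves are Harnack curves; see Kenyon \cite{ken} for the case of massive Laplacians. It forces a two-dimensional kernel at the nodes of the Fermi curve. The separation constant of $H'$ then becomes the eigenvalue of a difference operator attached to $H$, in the spirit of \cite{vmm}, and this operator separates the variables.

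Section \ref{S2} sets up notation and the asymptotics at infinity. Section \ref{S3} treats planar spectral curves, and Section \ref{S4} proves two auxiliary isospectral results. Sections \ref{S5}--\ref{S7} contain the proofs of the results above.

\section{Basics}\label{S2}

We subtract $\lambda_0$ from both operators, so that $\lambda_0=0$, and denote the potentials of $H$ and $H'$ by $V$ and $Y$. Lemmas \ref{lelim}, \ref{leirr} and \ref{lehop} below allow complex potentials.

Put $Q=q_1\cdots q_d$ and $N=\gcd(q_1,\dots,q_d)$. Let $c_j$ and $c_j'$ be the geometric means of the $j$th hoppings of $H$ and $H'$. Let $P_H(z)=\det H(z)$ and $T_ju(n)=u(n+e_j)$. If $z_j=x_j^{q_j}$, then $H(z)$ is similar to the operator
\[
\tilde H(x)=\sum_j\big(x_ja_jT_j+x_j^{-1}T_j^{-1}a_j\big)+V
\]
on periodic functions. The Newton polytope of $\tilde P_H(x)=\det\tilde H(x)$ is the cross-polytope with vertices $\pm Qe_j$, and the vertex coefficients are $c_j^Q\det T_j$. The homogeneous part of top degree is $\det\sum_jx_ja_jT_j$.

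Let $G=\{\rho\in\C^d:\rho_j^{q_j}=1\text{ for all }j\}$, with coordinatewise multiplication, and let $Z=\{(\zeta,\dots,\zeta):\zeta^N=1\}\subset G$. Write $V(n)=\sum_{\rho\in G}\hat V(\rho)\rho^n$, set $\hat V=0$ outside $G$, and let $[V]$ be the mean of $V$. The \emph{layer average}
\[
f(k)=\sum_{\zeta^N=1}\hat V(\zeta,\dots,\zeta)\zeta^k
\]
is the mean of $V$ over $\{n:|n|\equiv k\bmod N\}$.

We allow the blocks to be arbitrary sets of coordinates. Our hypotheses are then invariant under permutations of the coordinates and under the reflections $n_j\mapsto\epsilon_jn_j$, $\epsilon\in\{\pm1\}^d$. A reflection replaces $\rho$ by $\rho^\epsilon=(\rho_j^{\epsilon_j})_j$. Conjugation by $\chi$ reverses the sign of the hoppings and multiplies $z_j$ by $(-1)^{q_j}$. Passing to $-\chi H\chi$ and $-\chi H'\chi$ if necessary, we may therefore assume:
\begin{itemize}
\item in case (B), all line operators of $H$ and $H'$ are positive definite;
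\item in case (C), $H\geq0$ and $H'\geq0$.
\end{itemize}
In both cases $V>0$ and $Y>0$. These properties are gauge invariant.

\begin{lemma}\label{lelim}
Let $H$ be axial and $L(x)=\sum_jc_jx_j$. Let $w\in\C^d$ with $w_2,\dots,w_d\neq0$. Put $\Sigma=\{\rho\in G:L(\rho w)=0\}$, and let $\Pi$ be the orthogonal projection onto the span of the characters in $\Sigma$. Then
\[
\lim_{t\to\infty}\frac{\tilde P_H(tw+\xi)}{\prod_{\rho\notin\Sigma}tL(\rho w)}
=\det\Big(\Pi\Big(J(\xi_1)+\sum_{j\geq2}c_j\xi_jT_j+V\Big)\Big|_{\operatorname{ran}\Pi}\Big).
\]
Here $J(\xi_1)=c_1\xi_1T_1$ if $w_1\neq0$, and $J(\xi_1)=\xi_1a_1T_1+\xi_1^{-1}T_1^{-1}a_1$ if $w_1=0$.
\end{lemma}

\begin{proof}
Conjugation by a positive periodic function of $n_j$ turns $a_jT_j$ into $c_jT_j$. It does not affect $V$ or the other directions. Do this whenever $w_j\neq0$. In the basis of characters, $\tilde H(tw+\xi)$ becomes
\[
t\diag(L(\rho w))+J(\xi_1)+\sum_{j\geq2}c_j\xi_jT_j+V+O(1/t).
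\]
Now divide each row $\rho\notin\Sigma$ by $tL(\rho w)$.
\end{proof}

We call this limit the \emph{reduced determinant} at $w$. If $d\geq2$ and $w$ is generic in $\{L=0\}$, then $\Sigma=Z$ and the reduced determinant is
\begin{equation}\label{glayer}
\prod_{k=0}^{N-1}f(k)-(-L(\xi))^N.
\end{equation}
The next lemma is a variant of the irreducibility theorems in \cite{liuirr}.

\begin{lemma}\label{leirr}
Let $d\geq2$ and let $H$ be axial. Suppose that $d\geq3$ and $N=1$, or that no layer average of any reflection of $V$ vanishes. Then $P_H$ is an irreducible Laurent polynomial.
\end{lemma}

\begin{proof}
Let $P_H=P_1P_2$. In the variables $x$, let $\tau_i$ be the top homogeneous part of $\tilde P_i$, of degree $m_i$. Then $\tau_1\tau_2=\prod_\rho L(\rho x)$. So the multiplicities $\nu_i$ of $L$ in $\tau_i$ satisfy $\nu_1+\nu_2=N$.

We claim that one $\nu_i$ is zero. This is clear if $N=1$. Otherwise take $w$ generic in $\{L=0\}$ and expand $\tilde P_i(tw+\xi)$ in descending powers of $t$. All total degrees occurring in $\tilde P_i$ are multiples of $N$. So if $0<\nu_i<N$, the coefficient of $t^{m_i-\nu_i}$ comes from $\tau_i$ alone, and is a nonzero multiple of $L(\xi)^{\nu_i}$. The product of the two expansions is $O(t^{Q-N})$, so these are the leading coefficients. Thus \eqref{glayer} is a multiple of $L(\xi)^N$, a contradiction.

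Each $\tau_i$ is invariant under $x\mapsto\rho x$, so one of them is a monomial. By reflection, the same holds for every facet of the Newton polytope.

If $d\geq3$, all two-dimensional faces of the cross-polytope are triangles. Its Minkowski summands are therefore points or homothetic copies of it \cite{she}, and one $P_i$ is a monomial. If $d=2$, the summands are possibly degenerate rectangles with sides parallel to $(1,\pm1)$. By the previous paragraph, a nontrivial factorization must then correspond to two segments. In that case one $\tilde P_i$ is homogeneous and divisible by $L$. So $\tilde P_H(tw)=0$, contradicting \eqref{glayer} at $\xi=0$.
\end{proof}

In each of the cases (A), (B), (C), the polynomial $P_{H'}$ is thus irreducible. Since $P_H$ has the same zeros and the same Newton polytope,
\begin{equation}\label{gprop}
P_H=\mathrm{const}\cdot P_{H'}.
\end{equation}

We also recall some standard one-dimensional facts. Let $J$ be the hopping part of a $q$-periodic Jacobi operator on $\Z$, with geometric mean $c$, and let $K=v-J$. Then
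\[
\det(K(z)-s)=c^q\big(D(s)-z-z^{-1}\big),
\]
where the discriminant $D$ is a polynomial of degree $q$. For real $v$, we have $D(\min\sigma(K))=2$, and $dD/ds<0$ for $s\leq\min\sigma(K)$.

\section{Technical preparations, I}\label{S3}

Consider a connected, doubly periodic, planar bipartite graph with positive periodic edge weights and equally many vertices of each color per cell. A Kasteleyn operator $\cK$ is its weighted bipartite adjacency matrix, twisted by periodic signs whose product around each face of length $2k$ is $(-1)^{k+1}$. Put $R(z)=\det\cK(z)$. The following combines the Harnack property of $R$ (\cite{kos}, see also \cite[Theorem 1]{ko}) with \cite[Theorem 1]{mr}.

\begin{theorem}[\cite{kos,ko,mr}]\label{thmkos}
Assume that the Newton polygon of $R$ has positive area. Then:
\begin{enumerate}
\item[(H1)] each torus $\{|z_1|=r_1,\ |z_2|=r_2\}$ contains at most two zeros of $R$;
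\item[(H2)] each point of $(\C^\star)^2$ where $R$ and $dR$ vanish is real, and the Hessian of $R$ there is definite.
\end{enumerate}
\end{theorem}

The next lemma is closely related to the description of the spectral divisor in \cite{ko}. We give a direct proof.

\begin{lemma}\label{ledimer}
At every point $p$ as in {\rm(H2)}, $\dim\ker\cK(p)\geq2$.
\end{lemma}

\begin{proof}
Add a small real $\delta$ to the weight of one orbit of edges, obtaining $R_\delta$. By the Morse lemma with a parameter, $\pm R_\delta=\xi^2+\eta^2+c(\delta)$ near $p$, in holomorphic coordinates that respect complex conjugation. Moreover, $c'(0)=\pm\partial_\delta R_\delta(p)|_{\delta=0}$.

If $c'(0)\neq0$, choose $\delta$ with $c=c(\delta)>0$. The curve $R_\delta=0$ then contains an annulus with coordinate $\omega=\xi+i\eta$, on which conjugation acts by $\omega\mapsto-c/\bar\omega$. The quotient is a M\"obius band. By (H1), the map $(\log|z_1|,\log|z_2|)$ embeds it in $\R^2$, which is impossible. So the derivative of $R(p)$ with respect to each edge weight is zero.

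Suppose that the kernel is one-dimensional. Then $\adj\cK(p)$ is the product of a right null vector $\psi$ and a left null vector $\psi^*$. We lift both to the infinite graph. The vanishing of the derivatives says that no edge joins their supports. Let $\mathcal G$ and $\mathcal G^*$ consist of the edges meeting the supports of $\psi$ and $\psi^*$, respectively. These two periodic subgraphs have no common vertex.

The restriction of $\psi$ to a component $C$ of $\mathcal G$ is again annihilated by $\cK$. Let $\Gamma_C$ be the stabilizer of $C$. For each unitary character $\theta$ of $\Gamma/\Gamma_C$, the function $\sum_{\gamma\in\Gamma/\Gamma_C}\theta(\gamma)\psi1_{C+\gamma}$ is a null vector with multiplier $\theta p$. By (H1), $\Gamma/\Gamma_C$ is finite. So $\mathcal G$ contains an infinite path invariant under a horizontal translation. In the same way, $\mathcal G^*$ contains one invariant under a vertical translation. By planarity the two paths share a vertex, a contradiction.
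\end{proof}

We transfer this to operators on $\Z^2$ by Temperley's construction \cite{kpw}.

\begin{lemma}\label{lenode}
Let $E=\{\pm e_1,\pm e_2\}$ or $E=\{\pm e_1,e_2\}$, and let
\[
(K\psi)(n)=v(n)\psi(n)-\sum_{e\in E}a_e(n)\psi(n+e)
\]
have positive periodic coefficients $v$ and $a_e$. Suppose that $Kh=0$ for a positive function $h$ with multiplier $p_0$. Then each singular point $p$ of the reduced curve $X=\{\det K(z)=0\}\subset(\C^\star)^2$ is an ordinary double point. If $p\neq p_0$, then $\dim\ker K(p)\geq2$.
\end{lemma}

\begin{proof}
Let $\omega$ be an antisymmetric function on the oriented edges of $\Z^2$. Define $\cK\omega$ at a vertex $n$ as $\sum_{e\in E}a_e(n)h(n+e)\omega(n,n+e)$. Define it at a unit square as the counterclockwise circulation of $\omega$.

This is a signed adjacency matrix of the planar bipartite graph $\frac12\Z^2$, whose two color classes are the edge midpoints and the remaining points. Orient the edges of $\Z^2$ to the right and upwards. The signs towards the right, upper, left and lower midpoints are then $(+,+,-,-)$ at a vertex and $(+,-,-,+)$ at the center of a square. So the product around each face of $\frac12\Z^2$ is $-1$. If $-e_2\notin E$, one edge at each vertex $n$ is absent, and the resulting hexagons have product $+1$. Thus $\cK$ is a Kasteleyn operator.

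If $\omega$ has zero circulations and multiplier $z\neq(1,1)$, then $\omega(n,n')=u(n')-u(n)$ for a unique $u$ with multiplier $z$. The vertex part of $\cK\omega$ is then $-K(hu)$. Hence $\ker\cK(z)\cong\ker K(p_0z)$ for $z\neq(1,1)$, and so $X=p_0\cdot\{R=0\}$.

The polynomial $\det K(z)$ contains the monomials $z_1^{\pm q_2}$ and $z_2^{q_1}$. So its Newton polygon, and hence that of $R$, has positive area. Now apply Theorem \ref{thmkos} and Lemma \ref{ledimer}.
\end{proof}

Using a fundamental domain, we identify periodic finite-range operators with matrices of Laurent polynomials in $z$.

\begin{lemma}\label{lesym}
Let $K(z)$ be a square matrix of regular functions on $(\C^\star)^2$ or on $\C^\star\times\C$. Assume that $\det K$ is irreducible and that its zero set $X$ has only ordinary double points as singularities. Let $s$ be a regular function on the normalization of $X$. Assume that at each double point either $\dim\ker K\geq2$, or $s$ has the same value on both branches. Then:
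\begin{enumerate}
\item there is a regular matrix $S(z)$ that acts on $\ker K(z)$ as $s(z)$ at all smooth points of $X$;
\item every regular matrix annihilating these kernels has the form $BK$ with $B$ regular.
\end{enumerate}
\end{lemma}

\begin{proof}
At a smooth point the kernel is one-dimensional and equals the range of $\adj K$. If $A$ annihilates these kernels, then $A\adj K=B\det K$ for a regular $B$, and $A=BK$. This proves (2).

For (1) we must solve the linear system $S\adj K=s\adj K$ with $S$ over the coordinate ring of $X$. By faithful flatness it suffices to solve it holomorphically near each point. Where $s$ extends holomorphically to a neighborhood in the plane, take $S=sI$.

It remains to treat a double point with $\dim\ker K\geq2$. Choose coordinates in which $X=\{\xi\eta=0\}$. Holomorphic row and column operations reduce $K$ to an identity block and a $2\times2$ block $\xi A_1+\eta A_2+\cdots$. Here $\det(\xi A_1+\eta A_2)$ is a nonzero multiple of $\xi\eta$, so $A_1$ and $A_2$ have rank one and different kernels. Therefore the kernels of $K$ along the two branches have holomorphic generators with independent limits. Extend these to a local holomorphic frame, and take $S$ diagonal in this frame, with extensions of the two branches of $s$ as the corresponding entries.
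\end{proof}

\section{Technical preparations, II}\label{S4}

For $d=3$, the first lemma is related to the rigidity of genus zero dimer weights in \cite{ko}. The proof below does not use planarity.

\begin{lemma}\label{lehop}
Let $d\geq2$, let $H'$ be axial, and let $F_0(H)=F_0(H')$. Then $(c_j)$ is proportional to $(c_j')$, and there are positive periodic functions $g_\pm$ such that
\[
a_j(n)=c_j\,g_-(n)\,g_+(n+e_j),\qquad j=1,\dots,d.
\]
\end{lemma}

\begin{proof}
The polynomial $\tilde P_H$ divides a power of $\tilde P_{H'}$. Its top part $\det\sum x_ja_jT_j$ contains each $x_j^Q$, so it is a constant times a product of forms $\sum_jc_j'\rho_jx_j$ with $\rho\in G$. Being $G$-invariant of degree $Q$, it is proportional to the product of all these forms. The coefficients of the $x_j^Q$ now show that $(c_j)$ is proportional to $(c_j')$ and that
\[
\det\sum_jx_ja_jT_j=\det\sum_jx_jc_jT_j.
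\]
Put $x_j=1/c_j$ for $j\geq2$ and factor out $a_1T_1$ and $c_1T_1$, respectively. It follows that
\begin{equation}\label{gtrace}
\tr\Big(\sum_{j\geq2}b_jT_1^{-1}T_j\Big)^k=\tr\Big(\sum_{j\geq2}T_1^{-1}T_j\Big)^k\quad(k\geq1),
\qquad b_j(n)=\frac{c_1a_j(n-e_1)}{c_ja_1(n-e_1)}.
\end{equation}

Consider the directed multigraph on $\Z^d/\Gamma$ with edges $n\to n+e_j-e_1$ of weight $b_j(n)$. The left side of \eqref{gtrace} is the total weight of the closed walks of length $k$, and the right side is their number. Each $b_j$ has geometric mean $1$, so the weights of the $Q$ translates of a closed walk have product $1$. Their sum is thus at least $Q$, with equality only if all of them equal $1$. By \eqref{gtrace}, every closed walk has weight $1$.

The components of the graph are strongly connected. Hence $b_j(n)=g_+(n+e_j-e_1)/g_+(n)$ for a positive periodic $g_+$. This says that $a_j(n)/(c_jg_+(n+e_j))$ does not depend on $j$.
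\end{proof}

The second lemma is in the spirit of Papanicolaou's theorem on Euler--Bernoulli operators that are squares of Hill operators \cite{pap}.

\begin{lemma}\label{leprod}
Let $J$ and $J'$ be hopping parts of $q$-periodic Jacobi operators on $\Z$. Let $K_k=v_k-J$, $k\in\Z/m\Z$, be positive definite, and let $K'=v'-J'$, where $v_k$ and $v'$ are real and $q$-periodic. Let $\pi$ be a monic polynomial of degree $m$ whose roots are real and less than $\min\sigma(K')$. If $K_{m-1}\cdots K_0$ and $\pi(K')$ are Floquet isospectral, then
\[
v_k(n)=h(n+k)\big(u(n)+b_k\big),
\]
where $h$ is $2$-periodic and nowhere zero, $u$ is $q$-periodic, and $\pi(-b_k)=0$ for $k\in\Z/m\Z$.
\end{lemma}

\begin{proof}
Let $M_k=K_{k+m-1}\cdots K_k$, and let $D$ be the discriminant of $K'$. The polynomial $\det(M_k(z)-w)$ does not depend on $k$. Its zero set $X\subset\C^\star\times\C$ is the image of the curve $z+z^{-1}=D(s)$ under $w=\pi(s)$. That curve is irreducible, because $D^2-4$ has a simple zero.

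Let $(z,0)\in X$. Since $dD/ds<0$ below $\sigma(K')$, exactly one eigenvalue of $K'(z)$ is a root of $\pi$, and it is simple. So $w=0$ is a simple root of $\det(M_k(z)-w)$. Consequently this polynomial is irreducible, and $X$ is smooth along $w=0$. For generic $z$ the eigenvalues of $\pi(K'(z))$ are then distinct, so $s$ is a rational function on $X$. It is integral, hence regular on the normalization.

For $w\neq0$, the space $\ker(M_k(z)-w)$ is isomorphic to the space of solutions of
\begin{equation}\label{gdir}
K_l\psi_l-\psi_{l+1}=0,\qquad l\in\Z,
\end{equation}
with multiplier $(z,w)$. This equation has the form in Lemma \ref{lenode}. For $z>0$ near $1$, each $K_l(z)$ is irreducible, has nonpositive off-diagonal entries, and has its spectrum in the right half-plane. So $K_l(z)^{-1}$ has positive entries. The Perron vector of $M_0(z)^{-1}$ then gives a positive solution of \eqref{gdir}. As $z$ is free, we may choose $p_0$ to be a smooth point.

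By Lemmas \ref{lenode} and \ref{lesym}, there are matrices $S_k(z,w)$ acting as $s$ on $\ker(M_k(z)-w)$. Substituting $M_k(z)$ for $w$, on the right, gives finite-range periodic operators $S_k$ on $\Z$. Testing on eigenbases for generic $z$, we obtain
\begin{equation}\label{gint}
\pi(S_k)=M_k,\qquad S_{k+1}K_k=K_kS_k,\qquad \sigma(S_k(z))=\sigma(K'(z)).
\end{equation}

We claim that $S_k$ is tridiagonal with nowhere vanishing off-diagonal coefficients. For this step, conjugate so that the coefficient of the shift $T$ in $J$ is a constant $c$. Write $S_k=\alpha_kT^p+\beta_kT^{p-1}+\cdots$, where $p$ is the highest power occurring for any $k$. The coefficient of $T^{p+1}$ in the middle identity of \eqref{gint} gives $\alpha_k(n)=\alpha(n+k)$. The coefficient of $T^p$ gives, with $l=n+k$,
\[
\alpha(l+1)v_k(n+p)-\alpha(l)v_k(n)=c\big(\beta_{k+1}(n)-\beta_k(n+1)\big).
\]
The right side sums to zero over a period of the diagonal $n+k=l$. Since $v_k>0$, $\alpha(l+1)$ is a positive multiple of $\alpha(l)$. So $\alpha$ never vanishes, and $\pi(S_k)=M_k$ forces $p=1$. Negative powers are treated by reflection. This proves the claim.

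The solutions of $K_k\psi=0$ are spanned by two functions with distinct multipliers $z^{\pm1}$. By \eqref{gint}, each is an eigenfunction of $S_k$, and its eigenvalue $s$ satisfies $\pi(s)=0$ and $D(s)=z+z^{-1}$. By monotonicity of $D$, both eigenvalues equal one number $-b_k$. The tridiagonal operators $K_k$ and $S_k+b_k$ thus have the same solutions. Hence
\[
K_k=h_k(S_k+b_k)
\]
for a nowhere vanishing periodic function $h_k$. Insert this in \eqref{gint} and cancel $S_k+b_k$ to get $S_{k+1}h_k=h_kS_k$. The diagonal entries show that $u(n)=S_k(n,n)$ does not depend on $k$. The off-diagonal entries give $h_{k+1}(n)=h_k(n\pm1)$. So $h_k(n)=h(n+k)$ with $h$ of period two.
\end{proof}

\section{Proof of Theorem \ref{thmhop}}\label{S5}

\begin{proof}
Let $u_j=\log(a_j/c_j)$. Fix $\rho\in G$ and put $\hat u=(\hat u_j(\rho))_j\in\C^d$. Apply Lemma \ref{lehop} after a reflection $\epsilon$. It shows that $a_j(n)/c_j$ equals $g_-(n)g_+(n+e_j)$ if $\epsilon_j=1$, and $g_+(n)g_-(n+e_j)$ if $\epsilon_j=-1$, with $g_\pm$ depending on $\epsilon$. Hence there are numbers $\alpha_\epsilon,\beta_\epsilon$ with
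\begin{equation}\label{gfour}
\hat u_j(\rho)=\alpha_\epsilon(1+\rho_j)+\beta_\epsilon\epsilon_j(1-\rho_j),\qquad j=1,\dots,d.
\end{equation}

Let $y=(1+\rho_j)_j$ and suppose that $\hat u\notin\C y$. Then all $\beta_\epsilon$ are nonzero, so the span of $\hat u$ and $y$ contains $e_j$ whenever $\rho_j\neq1$. There are thus at most two such indices. If there were exactly two, $y$ would be supported on them. This is impossible, since $d\geq3$ and the other entries of $y$ equal $2$. So there is exactly one such index $i$, and $\hat u\in\C y+\C e_i$ by \eqref{gfour}.

Summing over $\rho$ and taking real parts gives $u_j(n)=\phi(n)+\phi(n+e_j)+w_j(n_j)$ with real periodic $\phi$ and $w_j$. Take $g=e^{-\phi}$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{S6}

\subsection{Separability for $d=2$}
Put $K=\chi H\chi$ and $K'=\chi H'\chi=K_1'\oplus K_2'$. Let $D_1,D_2$ be the discriminants of $K_1',K_2'$, and let $X=F_0(K)=F_0(K')$. By \eqref{gprop}, $\det K(z)$ is irreducible. At a smooth point of $X$ the kernel of $K'(z)$ is one-dimensional, so there is a unique $s$ with
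\[
z_1+z_1^{-1}=D_1(s),\qquad z_2+z_2^{-1}=D_2(-s).
\]
Thus $s$ is rational and integral on $X$, hence regular on the normalization. It satisfies $s(z^{-1})=s(z)$.

\smallskip
{\bf Step 1: the operator $S$.}
For positive $z_1,z_2$, let $\lambda(z)$ be the eigenvalue of $K(z)$ with a positive eigenvector. It is continuous and $\lambda(1,1)\geq0$. It tends to $-\infty$ as $|\log z_1|+|\log z_2|\to\infty$, because the weight of some cycle tends to infinity.

If $\lambda(1,1)>0$, then $\lambda$ has infinitely many zeros, and we choose a smooth point $p_0$ in Lemma \ref{lenode}. Otherwise take $p_0=(1,1)$. Any value of $s$ at this point has $s\in\sigma(K_1')$ and $-s\in\sigma(K_2')$, so $K'\geq0$ forces $s=\min\sigma(K_1')$. In either case Lemma \ref{lesym} applies. It gives a periodic finite-range operator $S$ with
\begin{equation}\label{geig}
S\psi=s(z)\psi\qquad\text{for }\psi\in\ker K(z),\ z\text{ a smooth point of }X.
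\end{equation}

\smallskip
{\bf Step 2: asymptotics.}
For small $t=1/s$, the curve $X$ has a branch $z_j=t^{-q_j}\xi_j(t)$, with $\xi_j$ holomorphic and $\xi_j(0)\neq0$. Normalize a null vector on this branch so that $\phi(n,t)=t^{|n|}\psi(n)$ is holomorphic at $t=0$ and $\gamma=\phi(\cdot,0)\not\equiv0$. We claim that $\gamma$ vanishes nowhere.

With $g_\pm$ from Lemma \ref{lehop}, put $\eta=g_+\phi=\eta_0+t\eta_1+\cdots$. The equation $K\psi=0$ reads
\[
c_1\eta(n+e_1)+c_2\eta(n+e_2)=tU(n)\eta(n)+O(t^2),\qquad U=V/(g_-g_+)>0.
\]
So $\eta_0(n+e_1-e_2)=-(c_2/c_1)\eta_0(n)$. On each diagonal $|n|=l$, the function $\eta_0$ therefore vanishes everywhere or nowhere. If the claim fails, then by periodicity $\eta_0$ is nonzero on some diagonal $|n|=l$ and zero on $|n|=l+1$. On the first of these,
\[
\omega(n)=\frac{\eta_1(n+e_2)}{\eta_0(n)}=\lim_{t\to0}\frac{\eta(n+e_2)}{t\eta(n)}
\]
is periodic. It also satisfies $c_2(\omega(n)-\omega(n+e_1-e_2))=U(n)>0$, which is impossible. This proves the claim. The same holds after any reflection.

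\smallskip
{\bf Step 3: $S$ may be chosen of nearest-neighbor type.}
Consider one row of $S$, say the row at the origin. It is supported in a rectangle $\{n:\epsilon\cdot n\leq r_\epsilon\text{ for all }\epsilon\in\{\pm1\}^2\}$ with integers $r_\epsilon\geq1$. Suppose that some $r_\epsilon\geq2$. By reflection we may take $\epsilon=(1,1)$. The coefficient of $t^{-r_\epsilon}$ in \eqref{geig} gives
\[
\sum_{|n|=r_\epsilon}S(0,n)\gamma(n)=0.
\]

Two consecutive lattice points on this side of the rectangle have the form $n'+e_1$ and $n'+e_2$. The row $n'$ of $K$ is supported in the rectangle, and its restriction to the side annihilates $\gamma$. Since $\gamma$ vanishes nowhere, these restrictions span the annihilator of $\gamma$ on the side. Subtracting a combination of such rows lowers $r_\epsilon$ and preserves \eqref{geig}. We repeat this, periodically in the row, until all $r_\epsilon=1$.

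\smallskip
{\bf Step 4: $KS$ is symmetric.}
By Lemma \ref{lesym}(2), $KS=S'K$ for some $S'$. Hence $(\adj K)S'=S\adj K$, which equals $s\adj K$ on $X$. Since $K^T=K$ and $s(z^{-1})=s(z)$, the transposed operator $S'^T$ also satisfies \eqref{geig}. So $S'^T=S+BK$ for some $B$, and
\[
KS-S^TK=KB^TK.
\]
Multiplying a nonzero operator by $K$ increases its largest displacement in each of the directions $\pm e_1,\pm e_2$ by exactly one. The left side has displacements at most two, so $B$ is diagonal. The right side is then symmetric and the left side is antisymmetric. Hence $KS=S^TK$.

\smallskip
{\bf Step 5: separation.}
The entries $(n-e_j,n+e_j)$ of $KS=S^TK$ give
\[
\frac{S(n,n+e_j)}{K(n,n+e_j)}=\frac{S(n,n-e_j)}{K(n,n-e_j)}.
\]
Subtracting a periodic function times $K$ from $S$ preserves \eqref{geig} and the symmetry of $KS$. So we may assume that $S(n,n\pm e_2)=0$ and $S(n,n\pm e_1)=\beta(n)K(n,n\pm e_1)$. By Step 2, $\gamma(n)=S(n,n+e_1)\gamma(n+e_1)$, so $\beta$ vanishes nowhere. As $\beta^{-1}S$ is symmetric, the identity $KS=S^TK$ says that $S$ commutes with $\beta K$. It therefore commutes with $S_2=\beta K-S$, which has no horizontal hoppings.

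The entries $(n,n+e_1)$ and $(n,n+e_2)$ of $[S,S_2]=0$ show that $S_2(n,n)$ depends only on $n_2$ and $S(n,n)$ only on $n_1$. Therefore
\begin{equation}\label{gsep}
(\beta V)(n)+(\beta V)(n+e_1+e_2)=(\beta V)(n+e_1)+(\beta V)(n+e_2).
\end{equation}
For $e=\pm e_1$, $e'=\pm e_2$ and $n'=n+e+e'$, the entry $(n,n')$ gives
\begin{equation}\label{gplaq}
\beta(n+e)K(n,n+e)K(n+e,n')=\beta(n+e')K(n,n+e')K(n+e',n').
\end{equation}
By \eqref{gplaq}, the argument of $\beta$ is constant on the even sites and constant on the odd sites. By \eqref{gsep} and $V>0$, these two arguments agree.

Put $g=|\beta|^{1/2}$. Then $g^2V$ is separable by \eqref{gsep}. Let $b,t,l,r$ be the hoppings of $gHg$ on the bottom, top, left and right sides of a unit square. By \eqref{gplaq}, $br=lt$ and $bl=rt$. Hence $b=t$ and $l=r$. So $gHg$ is axial, and therefore separable.

\subsection{Separability for $d\geq3$}\label{S62}
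By Theorem \ref{thmhop}, Lemma \ref{lehop} and \eqref{gprop}, after a gauge transformation $H$ is axial, $c_j=c_j'$ and $P_H=P_{H'}$. In particular all reduced determinants of $H$ and $H'$ agree. If all periods are even, we are in case (B). The gauge $g^2=t^\chi$ then preserves the hoppings, and a suitable $t>0$ equalizes the means of $V$ on the even and the odd sites. So we may always assume that
\begin{equation}\label{gnorm}
\hat V(-1,\dots,-1)=0.
\end{equation}

Fix a block $\cA\subset\{1,\dots,d\}$ and let $\cB$ be its complement. Call $\rho\in G$ \emph{mixed} if it has an entry different from $1$ both in $\cA$ and in $\cB$. Then $\hat Y$ vanishes at the mixed frequencies. Since $\cA$ is an arbitrary block, it suffices to prove the same for $\hat V$.

\smallskip
{\bf Step 1.} \emph{$\hat V(\rho)=0$ if $\rho$ is mixed and, up to permutation and reflection, has the form $(\zeta,\dots,\zeta)$ or $(\zeta,-1,\dots,-1)$.}

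In case (A) there is no such $\rho\in G$. In case (B), apply Lemma \ref{lelim} with $w$ generic subject to $w_1=0$ and $L(w)=0$. Then $\Sigma=\{\rho_2=\dots=\rho_d\}$. The range of $\Pi$ consists of the functions of $n_1$ and $k=n_2+\dots+n_d\bmod m$, where $m=\gcd(q_2,\dots,q_d)$. Let $v_k(n_1)$ be the mean of $V$ with $n_1$ and $k$ fixed. With $y=\sum_{j\geq2}c_j\xi_j$, the reduced determinant is
\[
\det\big((J(\xi_1)+v_{m-1})\cdots(J(\xi_1)+v_0)-(-y)^m\big).
\]

The frequencies $(\alpha,\beta,\dots,\beta)$ with $\alpha,\beta\neq1$ are mixed, so the corresponding means of $Y$ have the form $v'(n_1)+b_k'$. Let $J,J'$ be the hopping parts of $H,H'$ in the first direction. The operators $J+v_k$ and $J'+v'+b_k'$ are averages of line operators, hence positive definite. After conjugation by $(-1)^{n_1}$, Lemma \ref{leprod} applies with $\pi(s)=\prod_k(s+b_k')$. It gives $v_k(n_1)=h(n_1+k)(u(n_1)+b_k)$.

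Averaging along $n_1+k=l$ shows that the positive function $f$ is a multiple of $h$. By \eqref{gnorm}, $h$ is constant. Thus $\hat V(\alpha,\beta,\dots,\beta)=0$ for $\alpha,\beta\neq1$. If some $(1,\beta,\dots,\beta)$ is mixed, then so are all of them with $\beta\neq1$. In that case $b_k'$ is constant, hence so is $b_k$, and $\hat V$ vanishes at these frequencies too. This completes Step 1.

In particular the layer averages of $V$ and $Y$ are constant. By \eqref{glayer}, $[V]^N=[Y]^N$. Since $N=1$ or both means are positive, $[V]=[Y]$. Call this number $\mu$.

\smallskip
{\bf Step 2.} \emph{$\hat V(\rho)=0$ if $\rho$ is mixed and some $\rho^\epsilon$ has at least three distinct entries.}

We may assume that $\rho$ itself has three distinct entries. The coset $\rho Z$ contains at most one non-mixed element, since otherwise $\rho$ would be constant on $\cA$ and on $\cB$. Let $\theta$ be this element if it exists, and let $\theta=\rho$ otherwise.

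Take $w$ generic subject to $L(w)=L(\theta w)=0$. The span of $(1,\dots,1)$ and $\theta$ contains no $e_j$, so all $w_j\neq0$. If $|\alpha+\beta\theta_j|=1$ for all $j$, then $\alpha\beta=0$, because a line meets the unit circle in at most two points. Thus $\Sigma=Z\cup\theta Z$.

On the functions $\phi_1(|n|)+\theta^n\phi_2(|n|)$, the operator in Lemma \ref{lelim} is $\Xi T+M_k$. Here $T$ shifts $k\in\Z/N\Z$, the matrix $\Xi=\diag(x,y)$ has independent entries $x=L(\xi)$ and $y=L(\theta\xi)$, and
\[
M_k=\begin{pmatrix}\mu&\bar b_k\\ b_k&\mu\end{pmatrix},\qquad b_k=\sum_{\zeta^N=1}\hat V(\zeta\theta)\zeta^k.
\]
The reduced determinant is
\[
\prod_k(\mu^2-|b_k|^2)-(-xy)^N\tr\big(\Xi^{-1}M_{N-1}\cdots\Xi^{-1}M_0\big)+(xy)^N.
\]
For $H'$, the sequence $b_k$ is replaced by the constant $b'=\hat Y(\theta)$. The constant terms give
\begin{equation}\label{gam}
\prod_k(\mu^2-|b_k|^2)=(\mu^2-|b'|^2)^N.
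\end{equation}
If $N=1$, this says that $|\hat V(\rho)|=|\hat Y(\rho)|=0$.

If $N\geq2$, we are in case (B). The coefficient of $x^{1-N}y^{-1}$ in the trace is $\mu^{N-2}\sum_k\bar b_{k+1}b_k$, so $\sum_k\bar b_{k+1}b_k=N|b'|^2$. Now $b_k$ is a layer average of $V\theta^{-n}$ and $V>0$, so $|b_k|\leq\mu$. Likewise $|b'|\leq\mu$. The arithmetic--geometric mean inequality and \eqref{gam} give $\sum_k|b_k|^2\leq N|b'|^2$. Therefore $\sum_k|b_{k+1}-b_k|^2\leq0$. So $b_k$ is a constant of modulus $|b'|$, and $|\hat V|=|\hat Y|$ on $\theta Z$. In particular $\hat V(\rho)=0$.

\smallskip
{\bf Step 3.} \emph{$\hat V(\rho)=0$ if $\rho$ is mixed and has a non-real entry $\zeta$.}

By Step 2 we may assume that each $\rho^\epsilon$ has at most two distinct entries. If a second entry lies in $\{\zeta,\bar\zeta\}$, then all entries do. Otherwise the other $d-1\geq2$ entries remain equal under all reflections. They are then all $1$ or all $-1$, and the first option is not mixed. Step 1 covers the remaining possibilities.

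\smallskip
{\bf Step 4.} \emph{$\hat V(\rho)=0$ if $\rho\in\{\pm1\}^d$ is mixed.}

Let $I_\pm=\{j:\rho_j=\pm1\}$. The set $I_-$ meets both $\cA$ and $\cB$, and by Step 1 we may assume that $|I_+|\geq2$. Let $N_\pm=\gcd(q_j:j\in I_\pm)$. Take $w$ generic subject to $\sum_{I_-}c_jw_j=\sum_{I_+}c_jw_j=0$. Then $\Sigma$ consists of the frequencies that are constant on $I_-$ and on $I_+$. The range of $\Pi$ consists of the functions of $k=\sum_{I_-}n_j\bmod N_-$ and $l=\sum_{I_+}n_j\bmod N_+$.

An element of $\Sigma$ that is not $1$ on $I_-$ is mixed. By Step 3 and \eqref{gnorm}, the operators in Lemma \ref{lelim} for $H$ and $H'$ are therefore
\[
xT_-+yT_++a(-1)^k+u(l)\qquad\text{and}\qquad xT_-+yT_++\tilde u(l).
\]
Here $T_-$ and $T_+$ shift $k$ and $l$, the variables $x,y$ are independent, and $a=\hat V(\rho)$.

Put $p(\nu)=\prod_l(\nu+u(l))$ and define $\tilde p$ in the same way. The first determinant is $\prod_\nu(p(\nu)-(-y)^{N_+})$, where $\nu$ runs over the eigenvalues of $xT_-+a(-1)^k$. These include $\pm\sqrt{x^2+a^2}$. The second determinant is $\prod_{\alpha^{N_-}=1}(\tilde p(\alpha x)-(-y)^{N_+})$. Hence $p(\sqrt{x^2+a^2})$ is a polynomial in $x$. If $a\neq0$, this forces $p$ to be even. But in case (A) its degree $N_+$ is odd, and in case (B) all its coefficients are positive. So $a=0$.

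This proves that $H$ is separable.

\subsection{The components}\label{S63}
In all three cases we may now assume that $H$ is separable, that $c_j=c_j'$, and that $P_H=P_{H'}$ is irreducible. Fix a block $\cA$ with complement $\cB$, and write $H=H_\cA\oplus H_\cB$. Consider the polynomial map
\[
\Phi_H(s)=\big(\det(H_\cA(\cdot)-s),\ \det(H_\cB(\cdot)+s)\big),
\]
with values in a finite-dimensional space of pairs of Laurent polynomials. We have
\begin{equation}\label{gunion}
F_0(H)=\bigcup_{s\in\C}F_s(H_\cA)\times F_{-s}(H_\cB),
\end{equation}
and likewise for $H'$.

We first show that $\Phi_H$ and $\Phi_{H'}$ parametrize the same curve. Fix $s$ and irreducible components $X_\cA\subset F_s(H_\cA)$ and $X_\cB\subset F_{-s}(H_\cB)$. For each $z_\cB\in X_\cB$, the finitely many sets $F_{s'}(H_\cA')$ with $-s'\in\sigma(H_\cB'(z_\cB))$ cover $X_\cA$, so one of them contains it. Only finitely many $s'$ satisfy $X_\cA\subset F_{s'}(H_\cA')$. The corresponding sets $F_{-s'}(H_\cB')$ cover $X_\cB$, so one of them contains it.

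For all but finitely many $s$, this $s'$ satisfies $\Phi_H(s)=\Phi_{H'}(s')$. Indeed, for a group of at least two variables this follows from Lemma \ref{leirr}, since the Newton polytopes and vertex coefficients agree. For a single variable, the two Laurent polynomials differ by a constant and have a common zero.

Next, if $\Phi_H(s)=\Phi_H(s_1)$ with $s_1\neq s$, then $\dim\ker H(z)\geq2$ on $F_s(H_\cA)\times F_{-s}(H_\cB)$. So this set consists of singular points of $F_0(H)$. The sets in \eqref{gunion} have dimension $d-2$, so infinitely many of them contain smooth points. Thus $\Phi_H$ has infinitely many one-point fibers, and it is birational onto its image. The same holds for $\Phi_{H'}$.

Both maps are therefore normalizations of one affine curve, and $\Phi_H(s)=\Phi_{H'}(\alpha s+\kappa)$ with $\alpha\neq0$. This means that $H_\cA'$ and $H_\cB'$ are Floquet isospectral to $\alpha H_\cA+\kappa$ and $\alpha H_\cB-\kappa$. So $H'$ is Floquet isospectral to $\alpha H$.

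The coefficient of $x_j^{q_j}$ in $\tr\tilde H(x)^{q_j}$ is $Qc_j^{q_j}$, so $\alpha^N=1$. The constant term of the trace gives $[Y]=\alpha[V]$. In case (A) we have $N=1$, and in cases (B) and (C) both means are positive. Hence $\alpha=1$.

So each $H_i+\kappa_i$ is Floquet isospectral to $H_i'$ for some constant $\kappa_i$. Comparing means gives $\sum_i\kappa_i=0$, and we absorb $\kappa_i$ into $H_i$. This completes the proof of Theorem \ref{thmmain}.\qed

\section{Proof of Corollaries \ref{coro1} and \ref{coro2}}\label{S7}

\begin{proof}[\bf Proof of Corollary \ref{coro1}]
Let $g=e^\phi$ be given by Theorem \ref{thmmain}. The hoppings $g(n)g(n+e_j)$ of $H^g$ are axial and have geometric mean $1$. Hence $[\phi]=0$ and $\hat\phi(\rho)(1+\rho_j)(1-\rho_i)=0$ for $i\neq j$. So $\hat\phi$ is supported at $(-1,\dots,-1)$. That is, $g^2=t^\chi$, with $t=1$ unless all periods are even.

In case (A) no gauge transformation is needed, and Sections \ref{S62} and \ref{S63} apply directly. There, reality is used only through $\hat V(\bar\rho)=\overline{\hat V(\rho)}$ for $\rho\neq(1,\dots,1)$, and the same identity for $Y$. These are unaffected by subtracting a complex $\lambda_0$.
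\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{coro2}]
Use blocks of size one. Each $H_i$ is a Jacobi operator on $\Z$, with hoppings $a$ and potential $v$, that is Floquet isospectral to the free one. So $a$ has geometric mean $1$, and the constant term of $\tr H_i(z)^2$ gives $2[a^2]+[v^2]=2$. Since $[a^2]\geq1$, with equality only for $a\equiv1$, we get $a\equiv1$ and $v\equiv0$.
\end{proof}

\end{document}
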